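\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{The sandglass conjecture with weights}
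\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simonyi's sandglass conjecture is the case $x=1$ of the inequality
$\sum_{A\in\cA}x^{|A|}\sum_{B\in\cB}x^{|B|}\le(1+x)^n$
for recovering pairs $(\cA,\cB)$ over $[n]$.
We prove this inequality, with its equality cases, for all $0<x\le1/\sqrt2$, and we show that it fails for every $x>1$. The case $x=1$ remains open.
As a consequence, we determine the size of the largest $k$-uniform recovering pair up to a polynomial factor for all $k\le0.207n$.
The same method lowers the upper bound in the one-sided problem of Ahlswede and Simonyi from $3^n$ to $2.6^n$.
\end{abstract}

\maketitle

\section{Introduction}

Two non-empty families $\cA,\cB$ of subsets of $[n]$ form a \emph{recovering pair} if, whenever $A,A'\in\cA$ and $B,B'\in\cB$,
\begin{align}
\label{eq:left}
A\setminus B=A'\setminus B'&\implies A=A',\\
\label{eq:right}
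B\setminus A=B'\setminus A'&\implies B=B'.
\end{align}
The basic example is a \emph{sandglass}, in which $\cA$ consists of all subsets of a set $S$ and $\cB$ of all subsets of $[n]\setminus S$.
Simonyi conjectured in 1989 that no recovering pair is larger, see~\cite{AS}.

\begin{conjecture}
\label{conj:sandglass}
If $(\cA,\cB)$ is a recovering pair over $[n]$, then $|\cA||\cB|\le2^n$.
\end{conjecture}

Give each set $A$ the weight $x^{|A|}$, where $x>0$. The statement that sandglasses are optimal then reads
\begin{equation}
\label{eq:weighted}
\sum_{A\in\cA}x^{|A|}\cdot\sum_{B\in\cB}x^{|B|}\le(1+x)^n,
\end{equation}
and Conjecture~\ref{conj:sandglass} is the case $x=1$. Our main result establishes~\eqref{eq:weighted} on most of the interval $(0,1]$.

\begin{theorem}
\label{thm:main}
Let $0<x\le1/\sqrt2$. Every recovering pair over $[n]$ satisfies~\eqref{eq:weighted}, and equality holds only for sandglasses.
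\end{theorem}

In terms of the $p$-biased measure, the theorem says that $\mu_p(\cA)\mu_p(\cB)\le(1-p)^n$ for all $p\le\sqrt2-1=0.414\ldots$, while the conjecture asks for $p=1/2$. We do not prove Conjecture~\ref{conj:sandglass} itself.

Most work on the conjecture has given upper bounds $\mu^n$ with $\mu>2$.
Holzman and K\"orner~\cite{HK} obtained $\mu=2.3264$. This was lowered to $2.284$ by Solt\'esz~\cite{Soltesz}, to $2.2682$ by Janzer~\cite{Janzer}, to $2.2663$ by Nair and Yazdanpanah~\cite{NY}, to $2.2543$ by Mond, Souza and Versteegen~\cite{MSV}, and to $2.23949$ by Costa~\cite{Costa}.
The arguments in~\cite{HK,Janzer} apply to all \emph{cancellative} pairs, for which \eqref{eq:left} is required only when $B=B'$, and \eqref{eq:right} only when $A=A'$.
For cancellative pairs the optimal base is $9/4$, by a construction of Tolhuizen~\cite{Tolhuizen} and a recent theorem of Fang and Huang~\cite{FH} (see also Chang~\cite{Chang}).

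A pair is \emph{$k$-uniform} if all its sets have size $k$.
Sali and Simonyi~\cite{SS} treated $k$-uniform recovering pairs with $k$ fixed and $n$ large, and Solt\'esz~\cite{Soltesz} showed that the case in which $k$ is linear in $n$ is equivalent to the full conjecture.
Theorem~\ref{thm:main} gives the exact growth rate for a large part of the linear range. We write $h$ for the binary entropy function.

\begin{corollary}
\label{cor:sizes}
Let $(\cA,\cB)$ be a recovering pair over $[n]$, and let $\sigma n$ be the average of $|A|+|B|$ over $A\in\cA$ and $B\in\cB$.
\begin{enumerate}
\item If $\sigma\le\sqrt2-1$, then $|\cA||\cB|\le2^{h(\sigma)n}$. For each integer value of $\sigma n$ this is sharp up to a factor $(n+1)^2$, even if the sizes of the sets in $\cA$ and in $\cB$ are prescribed.
\item If $\sigma\le0.456$, then $|\cA||\cB|\le2^n$.
\end{enumerate}
\end{corollary}

For comparison, sandglasses have $\sigma=1/2$.
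Part~(i) is false for cancellative pairs at every density. Indeed, Tolhuizen's construction gives $k$-uniform cancellative pairs of size $\Omega\bigl(4^{-k}\binom nk^2\bigr)$, and $2h(c)-2c>h(2c)$ for all $0<c<1/2$.

Our method also shows that a pair can exceed the conjectured bound only by an amount controlled by the overlap of the two families.

\begin{theorem}
\label{thm:overlap}
Let $(\cA,\cB)$ be a recovering pair over $[n]$, and let $\tau$ be the average of $|A\cap B|$ over $A\in\cA$ and $B\in\cB$. Then $|\cA||\cB|\le2^{n+\tau}$.
\end{theorem}

In the opposite direction, Aharoni asked whether $\sum_{A,B}2^{|A\cap B|}\le2^n$ holds for all recovering pairs, and Solt\'esz~\cite{Soltesz} found a counterexample with $n=6$.
We show that no base larger than $1$ works. It follows that $x=1$ is the largest weight for which~\eqref{eq:weighted} can be true.

\begin{theorem}
\label{thm:above}
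For every $x>1$ there are $n$ and a recovering pair over $[n]$ such that $\sum_{A,B}x^{|A\cap B|}>2^n$. Moreover, for every $x>1$ some recovering pair violates~\eqref{eq:weighted}.
\end{theorem}

The weights for which~\eqref{eq:weighted} holds for all recovering pairs form an interval $(0,x^*]$, see Section~\ref{sec:prelims}. Thus
\[
1/\sqrt2\le x^*\le1,
\]
and Conjecture~\ref{conj:sandglass} is equivalent to $x^*=1$.

Ahlswede and Simonyi~\cite{AS} also considered \emph{left-recovering} pairs, which need only satisfy~\eqref{eq:left}.
They bounded the maximum of $|\cA||\cB|$ between $6^{n/2}$ and $3^n$.
For the cancellative analogue of this problem the answer is $3^{n-o(n)}$, as shown in~\cite{MSV}. For the original problem it is exponentially smaller.

\begin{theorem}
\label{thm:one-sided}
Every left-recovering pair over $[n]$ satisfies
\[
|\cA||\cB|\le(27/4)^{n/2}\qquad\text{and}\qquad|\cA|^2|\cB|\le4^n.
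\]
\end{theorem}

Section~\ref{sec:prelims} collects the tools we need, and Section~\ref{sec:matched} introduces the auxiliary random set on which the upper bounds rest.
Section~\ref{sec:mainlem} contains the main lemma and the proof of Theorem~\ref{thm:overlap}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:sizes} are proved in Section~\ref{sec:below}, Theorem~\ref{thm:above} in Section~\ref{sec:above}, and Theorem~\ref{thm:one-sided} in Section~\ref{sec:onesided}.

\section{Preliminaries}
\label{sec:prelims}

Call $x>0$ \emph{admissible} if \eqref{eq:weighted} holds for all $n$ and all recovering pairs over $[n]$.

\begin{lemma}
\label{lem:restrict}
Let $x$ be admissible and let $0<\lambda\le1$. Then every recovering pair over $[n]$ satisfies
\[
\sum_{A\in\cA}\sum_{B\in\cB}x^{|A|+|B|}\lambda^{|A\cup B|}\le(1+\lambda x)^n.
\]
\end{lemma}

\begin{proof}
Let $R\subseteq[n]$ contain each element independently with probability $\lambda$.
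The members of $\cA$ and of $\cB$ that lie inside $R$ form a recovering pair over $R$, unless one of these two families is empty. In either case,
\[
\sum_{A,B\subseteq R}x^{|A|+|B|}\le(1+x)^{|R|}.
\]
Now take expectations.
\end{proof}

Since $\lambda^{|A\cup B|}\ge\lambda^{|A|+|B|}$, the lemma shows that $\lambda x$ is admissible whenever $x$ is. A limit of admissible weights is also admissible. Together with Theorems~\ref{thm:main} and~\ref{thm:above}, this justifies the definition of $x^*$.

\subsection{Entropy}

All random variables take finitely many values, $\log$ denotes the logarithm to base $2$, and $H$ denotes Shannon entropy.
We use the chain rule, subadditivity, and the facts that entropy cannot increase under conditioning or under applying a function; see~\cite{CT}.
If $Z$ and $S$ are independent random subsets of $[n]$, then subadditivity gives
\begin{equation}
\label{eq:subadd}
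H(Z)\le\sum_{i=1}^nh\bigl(\PP(i\in Z)\bigr),\qquad
H(S\cap Z\mid S)\le\sum_{i=1}^n\PP(i\in S)\,h\bigl(\PP(i\in Z)\bigr).
\end{equation}

For $w\in[0,1]$ and $p\in(0,1)$, let $D(w\|p)=w\log\frac wp+(1-w)\log\frac{1-w}{1-p}$. Expanding the definition shows that, for every $y>0$,
\begin{equation}
\label{eq:gibbs}
h(w)+w\log y=\log(1+y)-D\Bigl(w\,\Big\|\,\frac y{1+y}\Bigr).
\end{equation}
We will also need Pinsker's inequality~\cite{CT}, which states that
\begin{equation}
\label{eq:pinsker}
D(w\|p)\ge\frac2{\ln2}\,(w-p)^2.
\end{equation}

\section{Matched copies}
\label{sec:matched}

If the union $A\cup B$ determined both $A$ and $B$, then \eqref{eq:weighted} would be immediate for all $x\le1$.
This is not the case: Solt\'esz~\cite{Soltesz} showed that exponentially many pairs $(A,B)$ can have the same union. He also showed that such pairs have distinct intersections.
Our starting point extends his argument in two ways. The union may be replaced by any set between $B$ and $A\cup B$, and the intersection by any set that agrees with $A$ on $B$.

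\begin{observation}
\label{obs:swap}
Suppose that $(\cA,\cB)$ satisfies~\eqref{eq:right}, and let $W,C\subseteq[n]$. Then there is at most one $B\in\cB$ for which some $A\in\cA$ satisfies
\[
B\subseteq W\subseteq A\cup B\qquad\text{and}\qquad A\cap B=C\cap B.
\]
\end{observation}

\begin{proof}
Suppose that $(A,B)$ and $(A',B')$ both satisfy these conditions.
Then $B\setminus A'\subseteq W\setminus A'\subseteq B'$. As $A'$ agrees with $C$ on $B'$, we get
\[
B\setminus A'=(B\cap B')\setminus A'=(B\cap B')\setminus C.
\]
By symmetry, $B'\setminus A=(B\cap B')\setminus C$ as well. Hence $B\setminus A'=B'\setminus A$, and \eqref{eq:right} gives $B=B'$.
\end{proof}

We now choose $C$ so that it reveals little about $A$ and $B$.
From here on, $X\in\cA$ and $Y\in\cB$ are independent random sets with arbitrary distributions, and we write
\begin{equation}
\label{eq:notation}
T=X\cap Y,\qquad\alpha=H(T\mid Y),\qquad\beta=H(T\mid X).
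\end{equation}
Thus $\alpha$ is the entropy of the trace of $X$ on $Y$, and $\beta$ is the entropy of the trace of $Y$ on $X$. Exchanging the two families exchanges $\alpha$ and $\beta$.

A \emph{matched copy} of $X$ is a random set $X^*$ obtained as follows: given $X$ and $Y$, we sample $X^*$ from the conditional distribution of $X$ given $(Y,T)$.
Conditionally independent copies are a standard tool in information theory, see for instance~\cite{ZY}. Subfamilies with a prescribed trace, from which $X^*$ is drawn, also underlie the filtered pairs of~\cite{MSV}.

\begin{observation}
\label{obs:copy}
A matched copy $X^*$ of $X$ satisfies $X^*\cap Y=T$ and $H(X^*)=H(X)$. Moreover,
\[
H(X,Y,X^*)=H(X^*)+H(X)+H(Y)-\alpha.
\]
\end{observation}

\begin{proof}
By construction, $(X^*,Y,T)$ has the same distribution as $(X,Y,T)$, which gives the first two statements. Also
\[
H(X^*\mid X,Y)=H(X\mid Y,T)=H(X\mid Y)-H(T\mid Y)=H(X^*)-\alpha,
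\]
where we used that $T$ is a function of $(X,Y)$ and that $X$ and $Y$ are independent.
Adding $H(X,Y)=H(X)+H(Y)$ completes the proof.
\end{proof}

\section{The main lemma}
\label{sec:mainlem}

By Observation~\ref{obs:copy}, revealing $X^*$ costs $\alpha$ bits.
Observation~\ref{obs:swap} leaves us free to delete elements of $X\setminus Y$ from the union, and we use this freedom to store almost $\beta$ further bits.
For $i\in[n]$, let
\[
a_i=\PP(i\in X),\qquad b_i=\PP(i\in Y).
\]

\begin{proposition}
\label{prop:main}
Let $(\cA,\cB)$ be a recovering pair over $[n]$, and let $X\in\cA$ and $Y\in\cB$ be independent random sets. Then
\[
H(X)+H(Y)+\beta-\alpha\le\sum_{i=1}^nf(a_i,b_i),
\]
where $f(a,b)=h\bigl(b+a(1-b)^2\bigr)+ab\,h(b)$.
\end{proposition}

\begin{proof}
Let $X^*$ be a matched copy of $X$, and let $Y'$ have the distribution of $Y$ and be independent of $(X,Y,X^*)$. Put
\[
W=Y\cup(X\setminus Y').
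\]
We have $Y\subseteq W\subseteq X\cup Y$ and $X\cap Y=X^*\cap Y$. By Observation~\ref{obs:swap}, the pair $(W,X^*)$ determines $Y$. It therefore also determines $T=X^*\cap Y$.

If we are given $T\cap Y'$ as well, then we can compute
\[
X\setminus Y'=(W\setminus Y)\cup(T\setminus Y').
\]
By~\eqref{eq:left}, this set determines $X$, and hence also $X\cap Y'$. Consequently,
\begin{align}
H(X,Y,X^*,X\cap Y')
&\le H(W,X^*)+H(T\cap Y'\mid W,X^*)\notag\\
&\le H(W)+H(X^*)+H(T\cap Y'\mid T),\label{eq:upper}
\end{align}
where the second step uses that $T$ is a function of $(W,X^*)$.

Since $Y'$ is independent of $(X,Y,X^*)$, we have
\[
H(X\cap Y'\mid X,Y,X^*)=H(X\cap Y'\mid X)=\beta.
\]
By Observation~\ref{obs:copy}, the left-hand side of~\eqref{eq:upper} is therefore equal to
$H(X^*)+H(X)+H(Y)-\alpha+\beta$. Cancelling $H(X^*)$ gives
\[
H(X)+H(Y)+\beta-\alpha\le H(W)+H(T\cap Y'\mid T).
\]
Finally, $\PP(i\in W)=b_i+a_i(1-b_i)^2$ and $\PP(i\in T)=a_ib_i$, and $T$ is independent of $Y'$. The result follows from~\eqref{eq:subadd}.
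\end{proof}

The quantities $\alpha$ and $\beta$ depend on the fine structure of the two families, but we never have to estimate them.
When Proposition~\ref{prop:main} is added to the same inequality for the recovering pair $(\cB,\cA)$, they cancel.
A similar cancellation between two users drives the converse bounds for interference channels in~\cite{EC,ETW}.

\begin{corollary}
\label{cor:symmetric}
Under the assumptions of Proposition~\ref{prop:main},
\[
H(X)+H(Y)\le\sum_{i=1}^nF(a_i,b_i),
\]
where $F(a,b)=\frac12\bigl(f(a,b)+f(b,a)\bigr)$.
\qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Let $X$ and $Y$ be uniform on $\cA$ and $\cB$. Then $\sum_ia_ib_i=\tau$. Since $F(a,b)\le1+ab$, Corollary~\ref{cor:symmetric} gives $\log|\cA||\cB|\le n+\tau$.
\end{proof}

\section{Weights below one}
\label{sec:below}

Corollary~\ref{cor:symmetric} reduces Theorem~\ref{thm:main} to an inequality in two variables. Its proof is elementary and is given in Appendix~\ref{sec:appendix}.

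\begin{claim}
\label{cl:scalar}
For $0<x\le1/\sqrt2$ and $a,b\in[0,1]$, we have
\[
F(a,b)+(a+b)\log x\le\log(1+x),
\]
and the inequality is strict if $ab>0$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z_\cA=\sum_{A\in\cA}x^{|A|}$ and $Z_\cB=\sum_{B\in\cB}x^{|B|}$. Let $X$ and $Y$ be independent, with
\[
\PP(X=A)=x^{|A|}/Z_\cA\quad(A\in\cA),\qquad\PP(Y=B)=x^{|B|}/Z_\cB\quad(B\in\cB).
\]
Then $H(X)=\log Z_\cA-\EE|X|\log x$, and similarly for $Y$. By Corollary~\ref{cor:symmetric} and Claim~\ref{cl:scalar},
\begin{align*}
\log(Z_\cA Z_\cB)&=H(X)+H(Y)+\sum_{i=1}^n(a_i+b_i)\log x\\
&\le\sum_{i=1}^n\bigl(F(a_i,b_i)+(a_i+b_i)\log x\bigr)\le n\log(1+x).
\end{align*}
This is~\eqref{eq:weighted}.

If equality holds, then $a_ib_i=0$ for all $i$. Every member of either family has positive probability, so the union $S$ of the members of $\cA$ is disjoint from every member of $\cB$.
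Hence $(\cA,\cB)$ is contained in the sandglass defined by $S$. That sandglass attains equality in~\eqref{eq:weighted} and all weights are positive, so the two pairs coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sizes}]
By the AM--GM inequality, the left-hand side of~\eqref{eq:weighted} is at least $|\cA||\cB|x^{\sigma n}$. Hence, for every $0<x\le1/\sqrt2$,
\[
|\cA||\cB|\le\bigl((1+x)x^{-\sigma}\bigr)^n.
\]
Taking $x=1/\sqrt2$ proves~(ii), since $(1+2^{-1/2})\,2^{0.228}<2$.
The bound in~(i) is trivial if $\sigma=0$. Otherwise take $x=\sigma/(1-\sigma)$, which is at most $1/\sqrt2$ and gives $(1+x)x^{-\sigma}=2^{h(\sigma)}$.

For sharpness, let $k+\ell=\sigma n$. The $k$-subsets of $[s]$ and the $\ell$-subsets of $[n]\setminus[s]$ form a recovering pair whenever both exist.
Since $\sum_{s=0}^n\binom sk\binom{n-s}\ell=\binom{n+1}{k+\ell+1}$, some $s$ gives a pair of size at least
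\[
\frac1{n+1}\binom{n+1}{k+\ell+1}=\frac1{k+\ell+1}\binom n{k+\ell}\ge\frac{2^{h(\sigma)n}}{(n+1)^2}.\qedhere
\]
\end{proof}

The only obstacle to $x=1$ in this argument is the term $ab\,h(b)$ in $f$, which comes from revealing $T\cap Y'$.
For $x\le1/\sqrt2$ it is paid for by the fact that $|W|$ is on average smaller than $|X|+|Y|$. At $x=1$ this saving has no value.

\section{Weights above one}
\label{sec:above}

We construct recovering pairs whose size is within a constant factor of $2^n$, although the sets of the two families have large intersections.

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Let $\ell\ge2$, and put $m=2^{\ell-1}$, $q=2^\ell-2$ and $n=m\ell$. Split $[n]$ into blocks $B_1,\dots,B_m$ of size $\ell$, and let $\cB=\{B_1,\dots,B_m\}$.
In each block, label the $q$ non-empty proper subsets bijectively by the elements of $\ZZ/q\ZZ$.
Let $\cA$ consist of the sets $A$ such that every $A\cap B_j$ is a non-empty proper subset of $B_j$ and the $m$ labels sum to zero.

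This pair is recovering. The set $B_j\setminus A$ is a non-empty subset of $B_j$, so it determines $j$.
The set $A\setminus B_j$ misses $B_j$ and no other block, so it determines $j$ and all labels of $A$ except the $j$th. The last label is then determined by the sum.

We have $|\cA|=q^{m-1}$ and $q=2^\ell(1-1/m)$, so
\[
|\cA||\cB|=\frac mq\Bigl(1-\frac1m\Bigr)^m2^n\ge\frac{2^n}8.
\]
As $m\ge2$, the trace on a given block of a uniformly random member of $\cA$ is uniform among the non-empty proper subsets of that block. The average of $|A\cap B|$ is therefore $\ell/2$, and the AM--GM inequality gives
\[
\sum_{A\in\cA}\sum_{B\in\cB}x^{|A\cap B|}\ge\frac{x^{\ell/2}}8\,2^n.
\]
For $x>1$, this exceeds $2^n$ once $\ell$ is large.

If $x>1$ were admissible, then Lemma~\ref{lem:restrict} with $\lambda=1/x$ would bound the same sum by $2^n$. Hence $x$ is not admissible.
\end{proof}

\section{One-sided pairs}
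\label{sec:onesided}

For left-recovering pairs we cannot exchange the two families. Instead, we cancel the cost of a matched copy against the identity~\eqref{eq:direct} below, which also appears in~\cite{Costa}.

\begin{proof}[Proof of Theorem~\ref{thm:one-sided}]
Let $X$ and $Y$ be independent and uniform on $\cA$ and $\cB$, and keep the notation~\eqref{eq:notation}. By~\eqref{eq:left}, the set $X\setminus Y$ determines $X$, so
\begin{equation}
\label{eq:direct}
H(X\setminus Y)=H(X)+H(X\setminus Y\mid X)=H(X)+\beta.
\end{equation}

We apply Section~\ref{sec:matched} with the two families exchanged, so that Observation~\ref{obs:swap} requires only~\eqref{eq:left}. Let $Y^*$ be a matched copy of $Y$.
The pair $(X\cup Y,Y^*)$ determines $X$. It then determines $T=X\cap Y^*$, and so also $Y=((X\cup Y)\setminus X)\cup T$. By Observation~\ref{obs:copy},
\[
H(Y^*)+H(X)+H(Y)-\beta=H(X,Y,Y^*)\le H(X\cup Y)+H(Y^*).
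\]
Cancelling $H(Y^*)$ and using~\eqref{eq:direct} to eliminate $\beta$, we obtain
\begin{equation}
\label{eq:one-sided}
2H(X)+H(Y)\le H(X\cup Y)+H(X\setminus Y).
\end{equation}
The right-hand side is at most $2n$, which gives $|\cA|^2|\cB|\le4^n$.

Now add $H(Y)$ to both sides of~\eqref{eq:one-sided}. The sets $[n]\setminus(X\cup Y)$, $X\setminus Y$ and $Y$ partition $[n]$, so for each $i$ the three probabilities of containing $i$ sum to $1$.
By~\eqref{eq:subadd} and the concavity of $h$,
\[
2\log|\cA||\cB|\le H(X\cup Y)+H(X\setminus Y)+H(Y)\le3n\,h(1/3)=n\log(27/4).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Claim~\ref{cl:scalar}}
\label{sec:appendix}

\begin{proof}[Proof of Claim~\ref{cl:scalar}]
Put $t=(a+b)/2$ and $p=x/(1+x)$, and note that $p\le p_0\coloneqq\sqrt2-1$. The mean of $b+a(1-b)^2$ and $a+b(1-a)^2$ is
\[
w=2t-ab(2-t).
\]
By the concavity of $h$, we have $F(a,b)\le h(w)+ab\,h(t)$. Using $a+b=w+ab(2-t)$, the identity~\eqref{eq:gibbs}, and $\log x\le-1/2$, we get
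\begin{align}
F(a,b)+(a+b)\log x-\log(1+x)
&\le-D(w\|p)+ab\bigl(h(t)+(2-t)\log x\bigr)\notag\\
&\le-D(w\|p)+ab\,g(t),\label{eq:reduced}
\end{align}
where $g(t)=h(t)-1+t/2$.
If $g(t)<0$, the claim follows. So assume that $g(t)\ge0$, and in particular that $t>0$.

Since $ab\le t^2$, we have $w\ge t\bigl(1+(1-t)^2\bigr)$. Therefore $w-p\ge t\,r(t)$, where
\[
r(t)=1+(1-t)^2-p_0/t.
\]
It suffices to prove that
\begin{equation}
\label{eq:goal}
r(t)>0\qquad\text{and}\qquad r(t)^2>\frac{\ln2}2\,g(t).
\end{equation}
Indeed, \eqref{eq:pinsker} then gives $D(w\|p)>t^2g(t)\ge ab\,g(t)$, so that \eqref{eq:reduced} is negative.

Applying~\eqref{eq:gibbs} with $y=3/7$ and with $y=\sqrt2$, and using $D\ge0$, gives
\begin{align}
\frac{\ln2}2\,g(t)&\le\Bigl(\frac12\ln\frac73+\frac14\ln2\Bigr)t-\frac12\ln\frac75\le L(t)\coloneqq0.597t-0.1682,\label{eq:tangent}\\
\frac{\ln2}2\,g(t)&\le\frac12\ln\frac{1+\sqrt2}2<0.1.\label{eq:max}
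\end{align}
As $g(t)\ge0$, the first of these forces $t>0.28$.

The function $r$ is increasing on $(0,1]$, because $t^2r'(t)=p_0-2t^2(1-t)\ge p_0-8/27>0$. It is concave on $(0,0.4]$, because $r''(t)=2-2p_0/t^3<0$ there. Direct evaluation gives the following values.
\begin{center}
\begin{tabular}{lccc}
\toprule
$t$ & $0.28$ & $0.3$ & $0.4$\\
\midrule
lower bound on $r(t)$ & $0.039$ & $0.1092$ & $0.3244$\\
$L(t)$ & $-0.00104$ & $0.0109$ & $0.0706$\\
\bottomrule
\end{tabular}
\end{center}
In particular, $r(t)>0$. If $t\ge0.4$, then $r(t)^2\ge0.3244^2>0.1$, and \eqref{eq:goal} follows from~\eqref{eq:max}.

It remains to treat $0.28\le t\le0.4$. For any $c>0$ we have
\[
r(t)^2-L(t)\ge2c\,r(t)-c^2-L(t),
\]
and the right-hand side is concave in $t$ on this range.
For $c=0.08$, it is at least $0.00088$ at $t=0.28$ and at least $0.00017$ at $t=0.3$.
For $c=0.14$, it is at least $0.00007$ at $t=0.3$ and at least $0.00063$ at $t=0.4$.
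Hence $r(t)^2>L(t)$ on all of $[0.28,0.4]$, and \eqref{eq:goal} follows from~\eqref{eq:tangent}.
\end{proof}

\end{document}
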